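\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ev}{{\overline 0}}
\newcommand{\od}{{\overline 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
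\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\bU}{\mathbf U}
\newcommand{\dd}{\mathtt d}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\id}{id}

\title{Finite index and direct integral decomposition\\ for arbitrary Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\fg)$ be a finite dimensional Lie supergroup of odd dimension $n$. We prove that, in every unitary representation, the von Neumann algebra generated by $G$ and the grading has index at most $2^n$ in the one generated by the supergroup. In particular, an irreducible unitary representation splits into at most $2^n$ irreducible representations of $G$. Both bounds are optimal.

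We also determine which representations of $G$ occur in such restrictions, and deduce necessary and sufficient conditions for the Neeb--Salmasian $C^*$-algebra of $(G,\fg)$ to be CCR or of type~I. It has either property whenever $G$ does. Thus direct integral decompositions are unique for all real algebraic supergroups.
\end{abstract}

\section{Introduction}

In supersymmetric quantum theory, an irreducible representation of the symmetry supergroup is viewed as a multiplet, that is, as a finite collection of irreducible representations of the underlying Lie group which are mixed by the supercharges. For super Poincar\'e groups this picture was made rigorous by Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV}, who set up the theory of unitary representations of Lie supergroups $(G,\fg)$. For a general Lie supergroup it is not clear that multiplets are finite, or even discrete, since the supercharges are unbounded and transform under a representation of $G$ which need not be unitary.

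Finiteness is known for several classes. Salmasian \cite{Sal} proved it for connected nilpotent Lie supergroups. Neeb and Salmasian \cite{NS11} showed that when $\fg_\ev=[\fg_\od,\fg_\od]$, the irreducible unitary representations are highest weight modules, and they pointed to the ideal $[\fg_\od,\fg_\od]\oplus\fg_\od$ as a way into the general case. For reductive $G$ there is a theory of Harish-Chandra supermodules and their globalizations \cite{All}. The work closest to ours is \cite{NS16}, where Neeb and Salmasian construct a $C^*$-algebra $\cA=\cA(G,\fg)$ with the same representations as $(G,\fg)$. They prove that $\cA$ is CCR, so that direct integral decompositions are unique, if $G$ is connected and either $\fg$ is nilpotent or $\fg_\ev=[\fg_\od,\fg_\od]$. We know of no later enlargement of these two classes.

The purpose of this article is to remove all such hypotheses. Put $n:=\dim\fg_\od$, and let $G_\eps$ be the group obtained by adjoining the grading to $G$. We show that for every unitary representation $\pi$ of every Lie supergroup, the inclusion
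\[
\pi(G_\eps)''\subseteq\wh\pi(\cA)''
\]
has Pimsner--Popa index at most $2^n$ (Theorem \ref{thm-index}). Hence $\pi$ is of type I if and only if $\pi|_G$ is, and if $\pi$ is irreducible, then $\pi|_G$ has length at most $2^n$. For every $n$, both bounds are attained.

The proof begins with the ideal $\fh:=[\fg_\od,\fg_\od]\oplus\fg_\od$ and the simply connected group $H$ of $\fh_\ev$. In an irreducible representation of $(H,\fh)$, a suitable sum $L$ of squares of supercharges has a finite partition function $\Tr e^{-\beta L}$. The Poincar\'e--Birkhoff--Witt Theorem compares the partition functions of $(H,\fh)$ with those of $H$, up to a factor which tends to $2^n$ as $\beta\to0$. (Ratios of partition functions are a familiar measure of index in conformal field theory; see \cite{Lon}.) The main difficulty is to pass from $H$ to $G$. The group $G/\overline H$, where $\overline H$ is the closure of the image of $H$, need not be amenable, and its orbits in the dual of $H$ need not be locally closed, so neither averaging nor the little group method is available. Instead, we use the partition functions to build a completely positive map on the $C^*$-algebra of $(H,\fh)$ which commutes with \emph{all} automorphisms of $\fh$.

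The same map shows that a unitary representation of $G$ occurs in one of $(G,\fg)$ exactly when its pullback to $H$ is supported on the constituents of the irreducible representations of $(H,\fh)$ (Theorem \ref{thm-occur}). It follows that $\cA$ is CCR, or of type I, if and only if these representations of $G$ have the corresponding property (Theorem \ref{thm-main}). This contains the two cases treated in \cite{NS16}, and it applies to every Lie supergroup whose underlying group is of type I. One might hope for a simpler criterion, involving all representations of $G$, or all those of positive energy. Example \ref{ex-converse} shows that neither is valid, even when $G$ is connected and $\fg$ has a faithful unitary representation.

The plan of the paper is the following. Section \ref{sec-def} fixes notation and contains two lemmas on the index. Section \ref{sec-H} deals with the partition functions of $(H,\fh)$, and Section \ref{sec-F} with the equivariant completely positive map. The index bound is proved in Section \ref{sec-res}. In Section \ref{sec-occur} we identify the representations of $G$ which occur in restrictions, and in Section \ref{sec-unique} we obtain the criteria for $\cA$ to be CCR or of type I.

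\section{Definitions and preliminaries}
\label{sec-def}

We use the conventions of \cite{NS16}. Thus a \emph{Lie supergroup} $(G,\fg)$ consists of a Lie group $G$, a finite dimensional real Lie superalgebra $\fg$ with $\fg_\ev=\mathrm{Lie}(G)$, and a smooth action $\Ad$ of $G$ by automorphisms of $\fg$ which extends the adjoint action and differentiates to the bracket. We always write $n:=\dim\fg_\od$.

\begin{dfn}
A \emph{unitary representation} $(\pi,\rho^\pi,\sH)$ of $(G,\fg)$, or $\pi$ for short, is a unitary representation $\pi$ of $G$ by even operators on a graded Hilbert space $\sH$, together with a representation $\rho^\pi$ of $\fg$ on the space $\sH^\infty$ of smooth vectors. One requires that $\rho^\pi$ extend $\dd\pi$, that $\pi(g)\rho^\pi(x)\pi(g)^{-1}=\rho^\pi(\Ad(g)x)$, and that $e^{-\pi i/4}\rho^\pi(x)$ be symmetric for $x\in\fg_\od$. Subrepresentations are graded and intertwiners are even.
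\end{dfn}

The definition implies that
\begin{equation}
\label{eq-pos}
\|\rho^\pi(x)v\|^2=-\tfrac i2\langle\dd\pi([x,x])v,v\rangle\qquad(x\in\fg_\od,\ v\in\sH^\infty),
\end{equation}
and that each $\rho^\pi(x)$ is continuous on the Fr\'echet space $\sH^\infty$ \cite[Sec.~2]{NS16}. We will use two results of Poulsen \cite{Pou}. First, a $G$-invariant subspace of $\sH^\infty$ which is dense in $\sH$ is dense in $\sH^\infty$. Second, the orbit map of a smooth vector is smooth as a map into $\sH^\infty$.

Put $G_\eps:=G\times\{1,\eps\}$, and let $\pi(\eps)$ be the grading operator. The $C^*$-algebra $\cA=\cA(G,\fg)$ is the Hausdorff completion of the crossed product $\bU(\fg_\C)\otimes C_c^\infty(G_\eps)$ in the seminorm $\sup_\pi\|\wh\pi(\cdot)\|$. Here $\pi$ runs over the unitary representations and $\wh\pi(D\otimes f):=\rho^\pi(D)\pi(f)$. A representation of a Lie group is \emph{completely continuous} if test functions act by compact operators.

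\begin{thm}[{Neeb--Salmasian \cite[Secs.~3, 6, 7]{NS16}}]
\label{thm-NS}
\begin{itemize}
\item[\rm(i)] The assignment $\pi\mapsto\wh\pi$ is an isomorphism from the category of unitary representations of $(G,\fg)$ onto that of nondegenerate representations of $\cA$.
\item[\rm(ii)] For fixed $D$, the norm $\|D\otimes f\|$ is bounded in terms of the $L^1$-norms of finitely many derivatives of $f$. Thus $f\mapsto D\otimes f$ is continuous, and $\cA$ is separable if $G$ is second countable.
\item[\rm(iii)] If $\pi|_G$ is completely continuous for every irreducible $\pi$, then $\cA$ is CCR.
\end{itemize}
\end{thm}

Let $\cB=\cB(G,\fg)\subseteq\cA$ be the closure of $1\otimes C_c^\infty(G_\eps)$. It is a quotient of $C^*(G_\eps)$, and $\wh\pi(\cB)''=\pi(G_\eps)''$. We regard $\cB^{**}$ as a subalgebra of $\cA^{**}$. Representations and automorphisms of a $C^*$-algebra are extended normally to its bidual without change of notation.

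For linear maps between $C^*$-algebras, $\Phi\preceq\Psi$ means that $\Psi-\Phi$ is completely positive. The following is the completely positive form of the inequality of Pimsner and Popa \cite{PP}; see \cite{BDH}.

\begin{dfn}
A conditional expectation $E$ from a von Neumann algebra $M$ onto a von Neumann subalgebra $N$ has \emph{index at most $K$} if $\id_M\preceq KE$.
\end{dfn}

The next two lemmas are standard in substance. The second is a form of the duality of expectations under passage to commutants \cite{Kos,BDH}, and we prove it in the version that we need.

\begin{lem}
\label{lem-dim}
If $E:M\to N$ has index at most $K$ and $\dim N<\infty$, then $\dim M\le K\dim N$.
\end{lem}

\begin{proof}
Write $N=\bigoplus M_{k_i}(\C)$. The state $\phi:=(\dim N)^{-1}\sum k_i\Tr_i$ is an expectation onto $\C1$ of index at most $\dim N$. Replacing $E$ by $\phi\circ E$, we may assume that $N=\C1$. Then $E(p)\ge1/K$ for every nonzero projection $p$, so $M$ is finite dimensional, say $M=\bigoplus M_{m_i}(\C)$. Let $(e_{ab})$ be matrix units of the $i$-th summand, let $1_i$ be its unit, and let $\xi$ be a unit vector in the range of $e_{11}$. The matrix $(KE(e_{ab})-e_{ab})_{a,b}$ is positive. Evaluating it on the vector $(e_{a1}\xi)_a$ gives $m_i^2\le KE(1_i)$. Now sum over $i$.
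\end{proof}

\begin{lem}
\label{lem-dual}
Let $\pi$ be a nondegenerate representation of a $C^*$-algebra $\cC$ on $\sH$, and let $\Phi:\cC\to B(\sH)$ satisfy $\pi\preceq\Phi$ and $\|\Phi\|\le K$. Let $M$ be a von Neumann algebra with $N:=\pi(\cC)'\subseteq M\subseteq\Phi(\cC)'$. Then there is a normal conditional expectation $E:M\to N$ of index at most $K$ with the following property. If a unitary $u$ normalizes $M$, and
\[
u\pi(\cdot)u^*=\pi\circ\theta,\qquad u\Phi(\cdot)u^*=\Phi\circ\theta
\]
for some $\theta\in\Aut(\cC)$, then $E(uTu^*)=uE(T)u^*$ for all $T\in M$.
\end{lem}

\begin{proof}
Let $\Phi=V^*\Pi(\cdot)V$ be the minimal Stinespring dilation, so that $\|V\|^2\le K$. Since $M$ commutes with $\Phi(\cC)$, the formula
\[
\lambda(T)\Pi(a)V\xi:=\Pi(a)VT\xi
\]
defines a normal unital $*$-homomorphism $\lambda:M\to\Pi(\cC)'$ with $\lambda(T)V=VT$ \cite[Thm~1.3.1]{Arv}. Since $\pi\preceq\Phi$, the formula $W\Pi(a)V\xi:=\pi(a)\xi$ defines a contraction $W$. It satisfies
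\[
W\Pi(a)=\pi(a)W,\qquad WV=1,\qquad W\lambda(T)=TW\quad(T\in N).
\]
Hence $E_0(T):=W\lambda(T)W^*$ is a normal completely positive $N$-bimodule map $M\to N$, and $z:=E_0(1)\le1$ is central in $N$. For $T\ge0$,
\[
K\lambda(T)\ge\lambda(T^{1/2})VV^*\lambda(T^{1/2})=VTV^*,
\]
so $KE_0(T)\ge T$. The same computation for matrices over $M$ gives $\id_M\preceq KE_0$. In particular $z\ge1/K$. Thus $E:=z^{-1}E_0\succeq E_0$ is a normal conditional expectation of index at most $K$.

Given $u$ and $\theta$, define a unitary by $\tilde u\,\Pi(a)V\xi:=\Pi(\theta a)Vu\xi$. Then $W\tilde u=uW$ and $\tilde u\lambda(T)\tilde u^*=\lambda(uTu^*)$. Therefore $E_0$, and with it $E$, commutes with conjugation by $u$.
\end{proof}

\section{The Lie supergroup $(H,\fh)$}
\label{sec-H}

Set $\fh:=[\fg_\od,\fg_\od]\oplus\fg_\od$, which is an $\Ad(G)$-invariant ideal of $\fg$. Let $H$ be the connected, simply connected Lie group with Lie algebra $\fh_\ev$, and let $\iota:H\to G$ be the canonical homomorphism. We write
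\[
\cA_H:=\cA(H,\fh),\qquad\cB_H:=\cB(H,\fh).
\]
Both algebras are separable.

Every $\theta\in\Aut(\fh)$ integrates to $H$. It acts on $\cA_H$ by $D\otimes f\mapsto\theta D\otimes\theta_*f$, where $\theta_*$ is the push-forward of measures, and this action preserves $\cB_H$. It is pointwise norm continuous by Theorem \ref{thm-NS}(ii). For $g\in G_\eps$ we put $\theta_g:=\Ad(g)|_\fh$, where $\Ad(\eps)$ is the grading automorphism.

Let $\fn$ be the common kernel of all unitary representations of $(H,\fh)$. It is a graded ideal, invariant under $\Aut(\fh)$. In this section we view each $\rho^\sigma$ as a representation of $\fs:=\fh/\fn$. Note that $\fs$ is generated by $\fs_\od$. Put
\[
\Omega:=\Big\{\tfrac12\sum\nolimits_j[x_j,x_j]\ :\ (x_j)\text{ is a basis of }\fs_\od\Big\}\subseteq\fs_\ev .
\]
This set is open, being the image of the positive definite tensors under the linear surjection $S^2\fs_\od\to\fs_\ev$.

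For $h\in\Omega$ and a unitary representation $(\sigma,\rho^\sigma,\sH)$ of $(H,\fh)$, let $L=L_\sigma$ be the selfadjoint closure of $-i\rho^\sigma(h)$. Thus $e^{itL}=\sigma(\exp t\tilde h)$ for any lift $\tilde h\in\fh_\ev$ of $h$. By \eqref{eq-pos},
\begin{equation}
\label{eq-L}
\langle Lv,v\rangle=\sum\nolimits_j\|\rho^\sigma(x_j)v\|^2\qquad(v\in\sH^\infty),
\end{equation}
so that $L\ge0$.

The next three statements recover the highest weight theory of \cite{NS11}, and the CCR property of $\cA_H$ from \cite{NS16}, in a form suited to traces. Lemma \ref{lem-smooth}(i) is also a special case of \cite[Thm~3.4]{NSZ}.

\begin{lem}
\label{lem-h}
There is an $h\in\Omega$ such that $\ad h$ is diagonalizable on $\fs_\C$ with purely imaginary eigenvalues, and its kernel $\fl\subseteq\fs$ satisfies $[\fl_\ev,\fl]=0$.
\end{lem}

\begin{proof}
Let $h\in\Omega$ be arbitrary. Applying \eqref{eq-L} to $e^{-itL}v$ gives
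\[
\sum\nolimits_j\|\rho^\sigma(e^{t\ad h}x_j)v\|^2=\langle Lv,v\rangle\qquad(t\in\R).
\]
As $\sigma$ and $v$ vary, the seminorms $x\mapsto\|\rho^\sigma(x)v\|$ separate the points of $\fs_\od$. Hence $e^{\R\ad h}$ is bounded on $\fs_\od$, and therefore on $\fs$. This proves the first assertion for every $h\in\Omega$.

Now choose $h\in\Omega$ with $\dim\fl$ minimal, and let $y\in\fl_\ev$. For small $t\ne0$ we have $h+ty\in\Omega$. Moreover, $\ad(h+ty)$ preserves both summands of $\fs=\fl\oplus[h,\fs]$ and is invertible on the second. Its kernel is thus the centralizer of $y$ in $\fl$, which equals $\fl$ by minimality.
\end{proof}

We fix such an $h$ and put $\fs^\omega:=\{x\in\fs_\C:[h,x]=i\omega x\}$ for $\omega\in\R$. Then
\begin{equation}
\label{eq-shift}
L\rho^\sigma(x)=\rho^\sigma(x)(L+\omega)\quad\text{on }\sH^\infty\qquad(x\in\fs^\omega).
\end{equation}
The spectral subspace of $L$ for an interval $[a,b]$ is denoted by $\sH[a,b]$.

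\begin{lem}
\label{lem-smooth}
Let $(\sigma,\rho^\sigma,\sH)$ be a unitary representation of $(H,\fh)$.
\begin{itemize}
\item[\rm(i)] $\sH^\infty=\bigcap_k\mathrm{Dom}(L^k)$, and its topology is given by the norms $\|(1+L)^kv\|$.
\item[\rm(ii)] $\rho^\sigma(x)\sH[a,b]\subseteq\sH[a+\omega,b+\omega]$ for $x\in\fs^\omega$.
\item[\rm(iii)] If a graded subspace $\sE\subseteq\sH^\infty$ is invariant under $\rho^\sigma(\fs)$ and $e^{i\R L}$, then the projection $P$ onto its closure is an intertwiner.
\end{itemize}
\end{lem}

\begin{proof}
(i) For odd $x\in\fs^\omega$, \eqref{eq-L} and \eqref{eq-shift} give $\|(1+L)^k\rho^\sigma(x)v\|\le C_k\|(1+L)^{k+1}v\|$. These elements generate $\fs_\C$, so the stated norms define the Fr\'echet topology of $\sH^\infty$. Thus $\sH^\infty$ is closed in $\bigcap_k\mathrm{Dom}(L^k)$. It is also dense, by Poulsen's theorem for the group $e^{i\R L}$.

(ii) We have $e^{itL}\rho^\sigma(x)=\rho^\sigma(x)e^{it(L+\omega)}$. By Fourier inversion, $f(L)\rho^\sigma(x)=\rho^\sigma(x)f(L+\omega)$ on $\sH^\infty$ for $f\in C_c^\infty(\R)$. Apply this to the functions $f$ which vanish on $[a+\omega,b+\omega]$.

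(iii) The projection $P$ is even and commutes with $L$, so it preserves $\sH^\infty$ by (i). By (i) and Poulsen's theorem, $\sE$ is dense in $P\sH^\infty$. Hence $\rho^\sigma(\fs)$ preserves $P\sH^\infty$. For homogeneous $x$, the operator $\rho^\sigma(x)$ is a multiple of a symmetric one, so it also preserves $(1-P)\sH^\infty$. Thus $P$ commutes with $\rho^\sigma(\fs)$, and therefore with the connected group $H$.
\end{proof}

\begin{prp}
\label{prp-trace}
If $\sigma$ is irreducible, then $Z_\beta(\sigma):=\Tr e^{-\beta L_\sigma}$ is finite for all $\beta>0$. The algebras $\cA_H$ and $\cB_H$ are CCR.
\end{prp}

\begin{proof}
Put $\fp^\pm:=\bigoplus_{\pm\omega>0}\fs^\omega$. Let $a$ be the minimum of the spectrum of $L$, and choose $\delta>0$ smaller than every $\omega>0$ with $\fs^\omega\neq0$. By Lemma \ref{lem-smooth}, the nonzero space $\sV:=\sH[a,a+\delta]$ consists of smooth vectors, it is annihilated by $\fp^-$, and $\fl$ acts on it by bounded operators.

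Let $\sW\subseteq\sV$ be a nonzero closed graded $\fl$-invariant subspace. It is invariant under $e^{i\R L}$ because $h\in\fl$. By the PBW Theorem and Lemma \ref{lem-smooth}(ii),
\[
\rho^\sigma(\bU(\fs_\C))\sW=\rho^\sigma(\bU(\fp^+))\sW
\]
is the sum of $\sW$ and a subspace orthogonal to $\sV$. It is dense in $\sH$ by Lemma \ref{lem-smooth}(iii), so $\sW=\sV$. Thus $\rho^\sigma(\fl)$ and $\sigma(\eps)$ act irreducibly on $\sV$.

By Schur's Lemma and Lemma \ref{lem-h}, $\fl_\ev$ acts on $\sV$ by scalars. Hence $L|_\sV=a$, and $\rho^\sigma(\fl)$ and $\sigma(\eps)$ generate a finite dimensional algebra on $\sV$. It follows that $\dim\sV<\infty$. The dense subspace $\rho^\sigma(\bU(\fp^+))\sV$ is spanned by eigenvectors of $L$, and the PBW Theorem gives
\[
Z_\beta(\sigma)\le e^{-\beta a}\dim\sV\prod_{\omega>0}(1-e^{-\beta\omega})^{-\dim\fs^\omega}<\infty .
\]

In particular $(1+L)^{-1}$ is compact. The operator $\wh\sigma(D\otimes f)$ maps $\sH$ into $\mathrm{Dom}(L)$, so it is compact by the Closed Graph Theorem. Thus $\cA_H$ is CCR, and so is its subalgebra $\cB_H$.
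\end{proof}

Let $X$ and $Y$ be the spectra of $\cA_H$ and $\cB_H$. They are standard Borel spaces, and we choose representatives of their points on the spaces $\C^k$ and $\ell^2$ in a Borel way \cite[Sec.~4.6]{Dix}. For $\sigma\in X$ and $\tau\in Y$ put
\[
m(\sigma,\tau):=\dim\Hom_{H_\eps}(\tau,\sigma),\qquad\Gamma:=\{(\sigma,\tau):m(\sigma,\tau)>0\}.
\]
The intertwining number $m$ is a Borel function \cite[Sec.~8]{Mac}.

Since $\wh\sigma(\cB_H)$ consists of compact operators, $\sigma|_{H_\eps}=\bigoplus_\tau m(\sigma,\tau)\tau$ with finite multiplicities. Every $\tau\in Y$ occurs in some $\sigma\in X$ \cite[2.10.2]{Dix}. Hence $L_\tau$ and $Z_\beta(\tau):=\Tr e^{-\beta L_\tau}\in(0,\infty)$ are defined.

Choose a basis $y_1,\dots,y_s$ of $(\fs_\od)_\C$ with $y_j\in\fs^{\omega_j}$, and put
\[
\chi(\beta):=\prod_{j=1}^s(1+e^{-\beta\omega_j}).
\]
Then $\chi(\beta)\to2^s\le2^n$ as $\beta\to0$.

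\begin{prp}
\label{prp-key}
For $\sigma\in X$, $\tau\in Y$ and $\beta>0$,
\[
\sum_{\tau'\in Y}m(\sigma,\tau')Z_\beta(\tau')=Z_\beta(\sigma),\qquad
\sum_{\sigma'\in X}m(\sigma',\tau)Z_\beta(\sigma')\le\chi(\beta)Z_\beta(\tau).
\]
Both projections of $\Gamma$ have finite fibers.
\end{prp}

\begin{proof}
The equality is clear. For the inequality, take distinct $\sigma_1,\dots,\sigma_r\in X$ with $m_i:=m(\sigma_i,\tau)>0$, and choose bases $J_{i,1},\dots,J_{i,m_i}$ of $\Hom_{H_\eps}(\tau,\sigma_i)$. Put
\[
\Sigma:=\bigoplus_i\sigma_i\otimes\C^{m_i},\qquad Jv:=\sum_{i,j}J_{i,j}v\otimes e_j .
\]
Let $\sF$ be the span of the eigenvectors of $L_\tau$. By Lemma \ref{lem-smooth}, it is a dense $\fs_\ev$-invariant space of smooth vectors. Set $\sE:=\rho^\Sigma(\bU(\fs_\C))J\sF$. This space is graded and is spanned by eigenvectors of $L_\Sigma$.

By Lemma \ref{lem-smooth}(iii), the projection $P$ onto the closure of $\sE$ lies in the commutant $\bigoplus_i1\otimes M_{m_i}(\C)$ of $\Sigma$. Since $(1-P)J=0$ and the $J_{i,j}$ are linearly independent, $P=1$. On the other hand, the PBW Theorem gives
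\[
\sE=\sum_{I\subseteq\{1,\dots,s\}}\rho^\Sigma(y_I)J\sF,
\]
where $y_I$ is the ordered product of the $y_j$ with $j\in I$. Hence the multiplicity of an eigenvalue $\lambda$ of $L_\Sigma$ is at most the sum, over all $I$, of the multiplicities of $\lambda-\sum_{j\in I}\omega_j$ for $L_\tau$. Multiplying by $e^{-\beta\lambda}$ and summing over $\lambda$, we obtain $\sum_im_iZ_\beta(\sigma_i)\le\chi(\beta)Z_\beta(\tau)$.

It follows that $1\le Z_\beta(\sigma)/Z_\beta(\tau)\le\chi(\beta)$ on $\Gamma$. Thus each of the two sums has at most $\chi(\beta)$ nonzero terms.
\end{proof}

The partition functions depend on $h$, which is not fixed by $\Aut(\fh)$. The next lemma removes this defect. Its tangent space argument is of the kind introduced by Richardson \cite{Ric}.

\begin{lem}
\label{lem-weights}
For every $\beta>0$ there is an $\Aut(\fh)$-invariant Borel function $w:\Gamma\to(0,\infty)$ such that, for all $\sigma\in X$ and $\tau\in Y$,
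\begin{equation}
\label{eq-w}
\sum_{\tau'}\frac{m(\sigma,\tau')}{w(\sigma,\tau')}\le1,\qquad
\sum_{\sigma'}m(\sigma',\tau)\,w(\sigma',\tau)\le\chi(\beta),
\end{equation}
where the sums run over the fibers of $\Gamma$.
\end{lem}

\begin{proof}
By Proposition \ref{prp-key}, the function $w_0(\sigma,\tau):=Z_\beta(\sigma)/Z_\beta(\tau)$ satisfies \eqref{eq-w}. Since $L\ge0$, the operator $e^{-\beta L}$ is the integral of $e^{itL}$ against a Poisson kernel. It is therefore the image of a fixed multiplier of $\cB_H$, and so $w_0$ is Borel.

We claim that $w_0$ is invariant under a subgroup of finite index of $\Aut(\fh)$. Let $\mathfrak d$ be the Lie algebra of $\Aut(\fs)$, and put $\delta:=\ad h\in\mathfrak d$. The operator $[\delta,\cdot]$ is semisimple on $\mathfrak d$, and its image lies in the ideal $\ad\fs_\ev$. Hence
\[
\mathfrak d=\ad\fs_\ev+\{\delta'\in\mathfrak d:[\delta,\delta']=0\}.
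\]
Let $C$ be the centralizer of $\delta$ in $\Aut(\fs)$. As $\Ad(H)$ is normal in $\Aut(\fs)$, the product $\Ad(H)C$ is a subgroup, and by the last formula it is open. The real algebraic group $\Aut(\fs)$ has finitely many components. Thus the preimage $\Theta\subseteq\Aut(\fh)$ of $\Ad(H)C$ has finite index.

Let $\theta\in\Theta$. Elements of $C$ fix $\ad h$, so $\theta h=\Ad(k)(h+z)$ with $k\in H$ and $z\in\fs_\ev$ central in $\fs$. Take $(\sigma,\tau)\in\Gamma$. By Schur's Lemma, $z$ acts in $\sigma$ by a scalar $i\lambda$, and it acts by the same scalar in $\tau\subseteq\sigma$. Therefore
\[
L_{\sigma\circ\theta}=\sigma(k)(L_\sigma+\lambda)\sigma(k)^{-1},\qquad
L_{\tau\circ\theta}=\tau(k)(L_\tau+\lambda)\tau(k)^{-1}.
\]
Both partition functions are multiplied by $e^{-\beta\lambda}$, which proves the claim.

Let $w(\sigma,\tau)$ be the average of $w_0(\sigma\circ\theta,\tau\circ\theta)$ over $\theta\in\Aut(\fh)/\Theta$. The function $m$ is invariant, and both conditions in \eqref{eq-w} are convex in $w$. Hence $w$ has the required properties.
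\end{proof}

\section{The completely positive map $F$}
\label{sec-F}

For a separable CCR algebra $\cC$, let $\Bor(\cC)$ be the smallest subset of $\cC^{**}$ which contains $\cC$ and is closed under weak-$*$ limits of sequences. It is a $C^*$-algebra. We use the following theorem of Davies \cite{Dav}.
\begin{quote}
\emph{Evaluation in the irreducible representations is a $*$-isomorphism from $\Bor(\cC)$ onto the algebra of bounded Borel operator fields on the spectrum of $\cC$.}
\end{quote}
We recall why this holds. Every cyclic representation is a direct integral of irreducible ones, and by dominated convergence the elements of $\Bor(\cC)$ decompose accordingly. This gives injectivity. Next, $\Bor(\cC)$ contains the support projections of ideals, hence a central projection $1_S$ for each Borel subset $S$ of the spectrum. By Kaplansky's density theorem, a Borel field of contractions is a pointwise weak limit of a sequence of fields $\sum_j1_{S_j}c_j$, where $(S_j)$ is a Borel partition and $c_j\in\cC$ are contractions. By dominated convergence, this sequence converges in $\cC^{**}$.

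Since $\Bor(\cB_H)\subseteq\Bor(\cA_H)$, identities and matrix inequalities between elements of these two algebras can be checked in the representations $\sigma\in X$.

\begin{thm}
\label{thm-F}
There is a completely positive map $F:\cA_H\to\cB_H^{**}$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\|F\|\le2^n$, and $\id\preceq F$ as maps $\cA_H\to\cA_H^{**}$.
\item[\rm(ii)] $F(ak)=F(a)k$ for $a\in\cA_H$ and $k\in H$.
\item[\rm(iii)] $F\circ\theta=\theta\circ F$ for all $\theta\in\Aut(\fh)$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1.} Fix $\beta>0$, and let $w$ be as in Lemma \ref{lem-weights}. For $(\sigma,\tau)\in\Gamma$, choose a basis $J_1,\dots,J_m$ of $\Hom_{H_\eps}(\tau,\sigma)$ with $J_i^*J_j=\delta_{ij}1$, and put
\[
\Phi_{\sigma,\tau}(a):=\sum_jJ_j^*\,\wh\sigma(a)J_j\qquad(a\in\cA_H).
\]
This does not depend on the basis.

We check that the matrix coefficients of $\Phi_{\sigma,\tau}(a)$ are Borel functions on $\Gamma$. We may restrict to a Borel set on which $\dim\sigma$, $\dim\tau$ and $m$ are constant. The tuples $(\sigma,\tau,J_1,\dots,J_m)$ as above then form a standard Borel space, on which each matrix coefficient is Borel. As a function of $(\sigma,\tau)$, the coefficient therefore has an analytic graph, and so it is Borel \cite[Thm~14.12]{Kec}.

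The projection $\Gamma\to Y$ has finite fibers. By the Lusin--Novikov Theorem \cite[Thm~18.10]{Kec}, $\Gamma$ is a countable disjoint union of graphs of Borel maps defined on Borel subsets of $Y$. Thus $\tau\mapsto\sum_\sigma w(\sigma,\tau)\Phi_{\sigma,\tau}(a)$ is a Borel field. By \eqref{eq-w} it is bounded by $\chi(\beta)\|a\|$. We obtain a unique $F_\beta(a)\in\Bor(\cB_H)$ such that
\begin{equation}
\label{eq-F}
\wh\tau(F_\beta(a))=\sum_\sigma w(\sigma,\tau)\Phi_{\sigma,\tau}(a)\qquad(\tau\in Y).
\end{equation}

\noindent\textbf{Step 2.} By \eqref{eq-F}, the map $F_\beta$ is completely positive, has norm at most $\chi(\beta)$, and satisfies (ii). It satisfies (iii) because $w$ is invariant and $\Phi_{\sigma,\tau}\circ\theta=\Phi_{\sigma\circ\theta,\tau\circ\theta}$.

We show that $\id\preceq F_\beta$. Fix $\sigma\in X$, and decompose $\sigma|_{H_\eps}$ by isometric intertwiners $J_i:\tau_i\to\sigma$, with $\tau_i\in Y$, whose range projections $p_i$ add up to $1$. Put $w_i:=w(\sigma,\tau_i)$, so that $\sum_iw_i^{-1}\le1$ by \eqref{eq-w}. From \eqref{eq-F} we get $\wh\tau_i\circ F_\beta\succeq w_iJ_i^*\wh\sigma(\cdot)J_i$, and therefore
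\[
\wh\sigma\circ F_\beta=\sum_iJ_i\,\wh\tau_i(F_\beta(\cdot))J_i^*\ \succeq\ \sum_iw_i\,p_i\wh\sigma(\cdot)p_i .
\]
For a positive operator $T$ and a vector $\xi$, the Cauchy--Schwarz inequality gives
\[
\|T^{1/2}\xi\|^2\le\Big(\sum_i\|T^{1/2}p_i\xi\|\Big)^2\le\Big(\sum_iw_i^{-1}\Big)\sum_iw_i\|T^{1/2}p_i\xi\|^2 .
\]
Thus $T\le\sum_iw_ip_iTp_i$, and the same holds for matrices. Hence $\wh\sigma\circ F_\beta\succeq\wh\sigma$ for every $\sigma\in X$, which means that $\id\preceq F_\beta$.

\medskip\noindent\textbf{Step 3.} The maps $F_\beta:\cA_H\to\cB_H^{**}$ are uniformly bounded for $0<\beta\le1$. Let $F$ be a cluster point as $\beta\to0$, in the topology of pointwise weak-$*$ convergence. Complete positivity, the relation $\id\preceq F_\beta$, and properties (ii) and (iii) pass to the limit. Finally, $\|F\|\le\lim_{\beta\to0}\chi(\beta)\le2^n$.
\end{proof}

\section{Restriction to $G$}
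\label{sec-res}

A unitary representation $\pi$ of $(G,\fg)$ restricts to a unitary representation $\pi_H$ of $(H,\fh)$ on the same space \cite[Prop.~2]{CCTV}. The group $H$ acts by $\pi\circ\iota$. The $G$-smooth vectors are dense in the Fr\'echet space of $H$-smooth vectors, and the odd operators extend by continuity, using \eqref{eq-pos}. Since $\fh_\od=\fg_\od$, Theorem \ref{thm-NS}(i) gives
\begin{equation}
\label{eq-comm}
\wh\pi(\cA)'=\pi(G_\eps)'\cap\wh\pi_H(\cA_H)' .
\end{equation}
Moreover, $\pi(g)\wh\pi_H(\cdot)\pi(g)^{-1}=\wh\pi_H\circ\theta_g$ for $g\in G_\eps$, on $\cA_H$ and hence on $\cA_H^{**}$.

\begin{thm}
\label{thm-index}
Let $(G,\fg)$ be a Lie supergroup with $\dim\fg_\od=n$, and let $\pi$ be a unitary representation of $(G,\fg)$. Then there are normal conditional expectations
\[
\pi(G_\eps)'\to\wh\pi(\cA)'\qquad\text{and}\qquad\wh\pi(\cA)''\to\pi(G_\eps)''
\]
of index at most $2^n$.
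\end{thm}

\begin{proof}
Put $\Phi:=\wh\pi_H\circ F$. This map takes values in $\pi_H(H_\eps)''$, and by Theorem \ref{thm-F} it satisfies $\wh\pi_H\preceq\Phi$ and $\|\Phi\|\le2^n$. Lemma \ref{lem-dual} yields a normal conditional expectation
\[
E:\pi_H(H_\eps)'\to\wh\pi_H(\cA_H)'
\]
of index at most $2^n$. By Theorem \ref{thm-F}(iii), the last assertion of the lemma applies to $u=\pi(g)$ and $\theta=\theta_g$, for every $g\in G_\eps$. Hence $E$ maps the subalgebra $\pi(G_\eps)'$ into itself. By \eqref{eq-comm}, its restriction is the first expectation, which we again call $E$.

For the second one, apply Lemma \ref{lem-dual} to $\cC:=\pi(G_\eps)'$ in its identity representation, with $\Phi:=2^nE$ and $M:=\wh\pi(\cA)''$.
\end{proof}

\begin{cor}
\label{cor-type}
The algebra $\wh\pi(\cA)''$ is of type I, semifinite, or injective if and only if $\pi(G)''$ has the same property.
\end{cor}

\begin{proof}
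Each of these properties holds for a von Neumann algebra if and only if it holds for its commutant. Each passes to the range of a normal conditional expectation; for the first two this is a theorem of Tomiyama \cite{Tom}. By Theorem \ref{thm-index}, $\wh\pi(\cA)''$ has one of the properties if and only if $\pi(G_\eps)''$ does. Finally, $\pi(G_\eps)''$ is the direct sum of the algebras generated by $G$ on $\sH_\ev$ and on $\sH_\od$. These are normal quotients of $\pi(G)''$ whose kernels intersect trivially.
\end{proof}

\begin{cor}
\label{cor-length}
For irreducible unitary representations $\pi$ of $(G,\fg)$ and $\tau$ of $G_\eps$, let $m(\pi,\tau)$ be the multiplicity of $\tau$ in $\pi$. Then $\pi|_{G_\eps}=\bigoplus_{\tau'}m(\pi,\tau')\tau'$, and
\[
\sum_{\tau'}m(\pi,\tau')^2\le2^n,\qquad\sum_{\pi'}m(\pi',\tau)^2\le2^n .
\]
In particular, $\pi|_G$ is a direct sum of at most $2^n$ irreducible representations.
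\end{cor}

\begin{proof}
Theorem \ref{thm-index} and Lemma \ref{lem-dim} give $\dim\pi(G_\eps)'\le2^n$. This proves the decomposition and the first inequality. The last assertion follows, because irreducible representations of $G_\eps$ remain irreducible on $G$.

For the second inequality, let $\Sigma$ be a direct sum of inequivalent irreducible representations $\pi_1,\dots,\pi_r$, each containing $\tau$. Let $p$ be a minimal projection of $\Sigma(G_\eps)''$ in its $\tau$-isotypic summand. Then
\[
p\,\wh\Sigma(\cA)''p\cong\bigoplus_iM_{m(\pi_i,\tau)}(\C).
\]
The second expectation of Theorem \ref{thm-index} maps this algebra onto $\C p$, and Lemma \ref{lem-dim} applies.
\end{proof}

\begin{exa}
\label{ex-sharp}
Let $n\geq1$. Let $\fg$ have an even central basis element $c$ and odd basis elements $x_1,\dots,x_n$, with $[x_j,x_k]=2\delta_{jk}c$. Let $G:=\R\times\{\pm1\}^n$, where the second factor changes the signs of the $x_j$.

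Let $\sH=\mathrm{Cl}_n$ be the complex Clifford algebra on anticommuting generators $\gamma_j$ with $\gamma_j^2=1$, with the monomials as an orthonormal basis. Let $x_j$ act as left multiplication by $e^{\pi i/4}\gamma_j$, let $c$ act by $i$, and let $\{\pm1\}^n$ act by algebra automorphisms. The $2^n$ monomials carry distinct characters of $G$, and the $x_j$ permute their lines transitively. Thus the representation is irreducible, and its restriction to $G$ has length $2^n$.

The constant in Theorem \ref{thm-index} is optimal even for connected nilpotent supergroups. Indeed, restrict the above representation to $(\R,\fg)$. The two commutants then consist of all even operators and of the right multiplications by even elements. Their dimensions are $2^{2n-1}$ and $2^{n-1}$, so by Lemma \ref{lem-dim} the index cannot be less than $2^n$.
\end{exa}

\section{Representations of $G$ which occur in restrictions}
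\label{sec-occur}

Let $\wh H_\fh$ be the set of irreducible unitary representations of $H$ which occur in irreducible unitary representations of $(H,\fh)$. It depends only on the Lie superalgebra $\fh$. The latter representations are the highest weight representations studied in \cite{NS11}; for basic classical Lie superalgebras see \cite{Jak}. Since the grading of a representation may be reversed, $Y=\wh H_\fh\times\{\pm1\}$.

\begin{dfn}
A unitary representation $\tau$ of $G$ is \emph{$\fh$-compatible} if $\tau\circ\iota$ is weakly contained in $\wh H_\fh$.
\end{dfn}

Equivalently, when $\tau\circ\iota$ is extended to $H_\eps$ by $\eps\mapsto1$, it defines a representation of the quotient $\cB_H$ of $C^*(H_\eps)$.

\begin{rmk}
\label{rmk-positive}
By \eqref{eq-pos}, an $\fh$-compatible representation $\tau$ has \emph{positive energy}, which means that $-i\,\dd\tau([x,x])\ge0$ for all $x\in\fg_\od$. The converse holds if $[\fh_\ev,\fh_\od]=0$, as is the case for super Poincar\'e groups. Indeed, $H$ is then a vector group, and every character $e^{i\lambda}$ with $\lambda([x,x])\ge0$ for all odd $x$ occurs in a Clifford module.
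\end{rmk}

\begin{thm}
\label{thm-occur}
A unitary representation $\tau$ of $G$ is equivalent to a subrepresentation of $\pi|_G$, for some unitary representation $\pi$ of $(G,\fg)$, if and only if $\tau$ is $\fh$-compatible.
\end{thm}

\begin{proof}
The condition is necessary because $\pi_H|_{H_\eps}$ is a representation of $\cB_H$. Conversely, assume that $\tau$ is $\fh$-compatible, and let $\wh\tau$ be the corresponding representation of $\cB_H$.

\medskip\noindent\textbf{Step 1.} Put $\Phi:=\wh\tau\circ F$, and let $\Phi=V^*\Pi(\cdot)V$ be its minimal Stinespring dilation, on a space $\sK$. By Theorem \ref{thm-NS}(i), $\Pi=\wh\sigma$ for a unitary representation $(\sigma,\rho^\sigma,\sK)$ of $(H,\fh)$.

Theorem \ref{thm-F}(iii) gives $\tau(g)\Phi(\cdot)\tau(g)^{-1}=\Phi\circ\theta_g$ for $g\in G$. Therefore
\[
\pi(g)\,\Pi(a)V\xi:=\Pi(\theta_ga)V\tau(g)\xi
\]
defines a unitary representation $\pi$ of $G$ on $\sK$. It is strongly continuous because $g\mapsto\theta_ga$ is norm continuous.

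An approximate unit shows that $\pi(g)V=V\tau(g)$. By Theorem \ref{thm-F}(i), $\wh\tau(b)\le V^*\Pi(b)V$ for positive $b\in\cB_H$, so $V^*V\ge1$. Thus the polar part of $V$ embeds $\tau$ into $\pi$.

\medskip\noindent\textbf{Step 2.} We prove that $\pi\circ\iota=\sigma|_H$. For $k\in H$ and $a\in\cA_H$, Theorem \ref{thm-F}(ii) gives
\[
V^*\Pi(a)\sigma(k)V=\Phi(ak)=\Phi(a)\tau(\iota k)=V^*\Pi(a)V\tau(\iota k).
\]
By minimality, $\sigma(k)V=V\tau(\iota k)$. Since $\theta_{\iota k}(a)=kak^{-1}$, it follows that
\[
\pi(\iota k)\Pi(a)V\xi=\sigma(k)\Pi(a)\sigma(k)^{-1}V\tau(\iota k)\xi=\sigma(k)\Pi(a)V\xi .
\]

\noindent\textbf{Step 3.} Let $\sK^\infty_G\subseteq\sK^\infty_H$ be the spaces of smooth vectors for $G$ and for $H$. The inclusion is continuous. We have $\pi(g)\Pi(\cdot)\pi(g)^{-1}=\Pi\circ\theta_g$. By Theorem \ref{thm-NS}(i), this means that $\pi(g)$ is even, preserves $\sK_H^\infty$, and satisfies
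\begin{equation}
\label{eq-cov}
\pi(g)\rho^\sigma(x)v=\rho^\sigma(\Ad(g)x)\pi(g)v\qquad(x\in\fg_\od,\ v\in\sK_H^\infty).
\end{equation}
If $v\in\sK_G^\infty$, then $g\mapsto\pi(g)v$ is smooth as a map into $\sK_H^\infty$, and so the right side of \eqref{eq-cov} is smooth in $g$. Thus $\rho^\sigma(x)$ preserves $\sK_G^\infty$.

Define $\rho^\pi$ on $\sK_G^\infty$ to be $\dd\pi$ on $\fg_\ev$ and $\rho^\sigma$ on $\fg_\od$. The bracket relation for two odd elements holds by Step~2. For an even and an odd element, it follows by differentiating \eqref{eq-cov}. Hence $(\pi,\rho^\pi,\sK)$ is a unitary representation of $(G,\fg)$.
\end{proof}

\section{Liminality and uniqueness of disintegration}
\label{sec-unique}

Recall that a $C^*$-algebra is of type I, respectively nuclear, if and only if each of its representations generates a von Neumann algebra which is of type I, respectively injective \cite[Ch.~IV]{Bla}.

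\begin{thm}
\label{thm-main}
Let $(G,\fg)$ be any Lie supergroup, and let $\cA=\cA(G,\fg)$.
\begin{itemize}
\item[\rm(i)] $\cA$ is CCR if and only if every irreducible $\fh$-compatible unitary representation of $G$ is completely continuous.
\item[\rm(ii)] $\cA$ is of type I if and only if every $\fh$-compatible unitary representation of $G$ is of type I.
\item[\rm(iii)] $\cA$ is nuclear if and only if every $\fh$-compatible unitary representation of $G$ generates an injective von Neumann algebra.
\end{itemize}
\end{thm}

\begin{proof}
Being of type I and being injective both pass to subrepresentations. Hence (ii) and (iii) follow from Corollary \ref{cor-type} and Theorem \ref{thm-occur}.

Suppose that the condition in (i) holds, and let $\pi$ be an irreducible unitary representation of $(G,\fg)$. By Corollary \ref{cor-length}, $\pi|_G$ is a finite sum of irreducible representations, and these are $\fh$-compatible. Thus $\pi|_G$ is completely continuous, and $\cA$ is CCR by Theorem \ref{thm-NS}(iii).

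Conversely, suppose that $\cA$ is CCR, and let $\tau$ be irreducible and $\fh$-compatible. By Theorem \ref{thm-occur}, $\tau$ occurs in the even or the odd part of a unitary representation of $(G,\fg)$. With the corresponding parity, it is an irreducible representation of $\cB$. The subalgebra $\cB$ of $\cA$ is CCR, so $\tau$ is completely continuous.
\end{proof}

\begin{cor}
\label{cor-main}
If $G$ is CCR, then $\cA$ is CCR. If $G$ is connected, then $\cA$ is nuclear. If $G$ is of type I, then $\cA$ is of type I.

In the last case, assume also that $G$ is second countable. Then every unitary representation of $(G,\fg)$ on a separable Hilbert space has the form
\[
\int_{\wh\cA}^\oplus m(\pi)\,\pi\,d\mu(\pi),
\]
where the class of the measure $\mu$ is unique and the multiplicity function $m$ is unique almost everywhere.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-main}. Nuclearity uses Connes' theorem that the unitary representations of a connected Lie group generate injective von Neumann algebras \cite{Con}. The last assertion is \cite[8.6.6]{Dix} for the separable algebra $\cA$.
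\end{proof}

\begin{rmk}
Real algebraic groups are of type I \cite{Dix57,BE}, so Corollary \ref{cor-main} applies to every real algebraic supergroup. It shows that $\cA$ is CCR whenever $G$ is connected and reductive or nilpotent, whatever the odd part may be. If $G$ is connected and $\fg_\ev=[\fg_\od,\fg_\od]$, then $\iota$ is surjective, and the condition in Theorem \ref{thm-main}(i) holds by Proposition \ref{prp-trace}. Thus both classes of \cite{NS16} are covered.
\end{rmk}

Our last example shows that, in Theorem \ref{thm-main}(i) and (ii), the $\fh$-compatible representations cannot be replaced by all representations of $G$, nor by those of positive energy. It combines Dixmier's group \cite{Dix61} with the cubic Clifford element that appears in Kostant's Dirac operator \cite{Kst}.

\begin{exa}
\label{ex-converse}
Let $R_1=\C^2\times\R$ be the five dimensional Heisenberg group, with center $\exp\R c_1$. Let $R_2$ be the simply connected Heisenberg group whose Lie algebra has the basis $S$, $T$, $c_2=[S,T]$. Let $\exp(sS+tT)$ act on $R_1$ through $\mathrm{diag}(e^{is},e^{it})$, and put
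\[
R:=R_1\rtimes R_2,\qquad G:=\mathrm{SU}(2)\times R .
\]
Choose a basis $e_1,e_2,e_3$ of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ and its cyclic permutations. Let $\fg_\od$ have the basis $q,\psi_1,\psi_2,\psi_3$. The group $R$ acts trivially on $\fg_\od$, while $\mathrm{SU}(2)$ fixes $q$ and acts on the $\psi_j$ as it does on the $e_j$. Set
\[
[q,q]:=c_1,\qquad[q,\psi_j]:=e_j,\qquad[\psi_j,\psi_k]:=\delta_{jk}c_2 .
\]
This bracket is $G$-equivariant and satisfies $[[x,x],x]=0$ for odd $x$. Thus $(G,\fg)$ is a connected Lie supergroup. It has the following three properties.

\medskip\noindent\emph{(a) $\fg$ has a faithful unitary representation.} For $t>0$, a direct computation shows that
\begin{gather*}
\psi_j\mapsto e^{\pi i/4}t\gamma_j,\qquad q\mapsto e^{\pi i/4}\tfrac{i}{4t}\gamma_1\gamma_2\gamma_3,\qquad
e_1\mapsto-\tfrac12\gamma_2\gamma_3\ \text{ (and cyclically)},\\
c_1\mapsto\tfrac{i}{8t^2},\qquad c_2\mapsto2it^2
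\end{gather*}
is a unitary representation of $\fh$ on $\mathrm{Cl}_3$. Let $R$ act on the tensor product of $\mathrm{Cl}_3$ with the representation induced from the same character of $\exp(\R c_1+\R c_2)$, through the second factor. This gives a unitary representation of $(G,\fg)$. The sum of the representations for $t=1$ and $t=2$ is faithful on $\fg$.

\medskip\noindent\emph{(b) $\cA$ is CCR.} Let $\pi$ be irreducible, so that $c_1$ acts by a scalar. If this scalar is zero, then $\rho^\pi(q)=0$ by \eqref{eq-pos}. It follows in turn that the $e_j$, the $\psi_j$ and $c_2$ act by zero. Hence $\pi$ factors through $(\C\rtimes\R)^2$. The irreducible representations of $\C\rtimes\R$ are characters or act on $L^2$ of a circle, where test functions have smooth kernels. So $\pi|_G$ is completely continuous.

Suppose that the scalar is nonzero. By the Stone--von Neumann Theorem, each irreducible constituent of $\pi|_G$ has the form $\tau_0\otimes\varsigma\otimes\tau_2$. Here $\tau_0$ and $\tau_2$ are irreducible representations of $\mathrm{SU}(2)$ and $R_2$, and $\varsigma$ is a Fock representation of $R_1$, on whose monomial basis $R_2$ acts by characters $\chi_\mu$. For $f_i\in C_c^\infty(R_i)$, the operator
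\[
(\varsigma(f_1)\otimes1)\bigoplus\nolimits_\mu(\chi_\mu\tau_2)(f_2)
\]
is compact, because $\varsigma(f_1)$ and all $(\chi_\mu\tau_2)(f_2)$ are compact. The convolution products of such $f_1$ and $f_2$ span a dense subspace of $L^1(R)$, so each constituent is completely continuous. Now apply Corollary \ref{cor-length} and Theorem \ref{thm-NS}(iii).

\medskip\noindent\emph{(c) $G$ has positive energy representations which are not of type I.} The quotient of $G$ by $\mathrm{SU}(2)\times\exp\R c_1$ is Dixmier's group $\C^2\rtimes R_2$. Every representation of this quotient in which $c_2$ acts by $i\lambda$, with $\lambda>0$, has positive energy. The orbits of $R_2$ in the dual of $\C^2$ are compact, and the generic stabilizer is generated by $\exp2\pi S$, $\exp2\pi T$ and the center. If $2\pi\lambda$ is irrational, the representations of this stabilizer with the given central character are those of an irrational rotation algebra. By Mackey's theory, some of the induced representations are not of type I.
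\end{exa}

\begin{thebibliography}{99}

\bibitem{All} A. Alldridge, \emph{Fr\'echet globalisations of Harish-Chandra supermodules}, arXiv:1403.4055.

\bibitem{Arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{BDH} M. Baillet, Y. Denizeau and J.-F. Havet, \emph{Indice d'une esp\'erance conditionnelle}, Compositio Math. 66 (1988), 199--236.

\bibitem{BE} B. Bekka and S. Echterhoff, \emph{On unitary representations of algebraic groups over local fields}, arXiv:2003.02297.

\bibitem{Bla} B. Blackadar, \emph{Operator Algebras}, Springer, 2006.

\bibitem{CCTV} C. Carmeli, G. Cassinelli, A. Toigo and V. S. Varadarajan, \emph{Unitary representations of super Lie groups and applications to the classification and multiplet structure of super particles}, Comm. Math. Phys. 263 (2006), 217--258.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

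\bibitem{Dav} E. B. Davies, \emph{On the Borel structure of $C^*$-algebras}, Comm. Math. Phys. 8 (1968), 147--163.

\bibitem{Dix57} J. Dixmier, \emph{Sur les repr\'esentations unitaires des groupes de Lie alg\'ebriques}, Ann. Inst. Fourier 7 (1957), 315--328.

\bibitem{Dix61} J. Dixmier, \emph{Sur le rev\^etement universel d'un groupe de Lie de type I}, C. R. Acad. Sci. Paris 252 (1961), 2805--2806.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Jak} H. P. Jakobsen, \emph{The full set of unitarizable highest weight modules of basic classical Lie superalgebras}, Mem. Amer. Math. Soc. 111 (1994).

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kos} H. Kosaki, \emph{Extension of Jones' theory on index to arbitrary factors}, J. Funct. Anal. 66 (1986), 123--140.

\bibitem{Kst} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

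\bibitem{Lon} R. Longo, \emph{Notes for a quantum index theorem}, Comm. Math. Phys. 222 (2001), 45--96.

\bibitem{Mac} G. W. Mackey, \emph{Borel structure in groups and their duals}, Trans. Amer. Math. Soc. 85 (1957), 134--165.

\bibitem{NS11} K.-H. Neeb and H. Salmasian, \emph{Lie supergroups, unitary representations, and invariant cones}, in: Supersymmetry in Mathematics and Physics, Lecture Notes in Math. 2027, Springer, 2011; arXiv:1012.2809.

\bibitem{NS16} K.-H. Neeb and H. Salmasian, \emph{$C^*$-algebras and direct integral decomposition for Lie supergroups}, arXiv:1506.01558.

\bibitem{NSZ} K.-H. Neeb, H. Salmasian and C. Zellner, \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}, arXiv:1505.02659.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Pou} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. 9 (1972), 87--120.

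\bibitem{Ric} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem{Sal} H. Salmasian, \emph{Unitary representations of nilpotent super Lie groups}, Comm. Math. Phys. 297 (2010), 189--227.

\bibitem{Tom} J. Tomiyama, \emph{On the projection of norm one in $W^*$-algebras, III}, T\^ohoku Math. J. 11 (1959), 125--129.

\end{thebibliography}

\end{document}
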